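\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\F{\mathbb{F}}
\newcommand\E{\mathbb{E}}
\newcommand\Pp{\mathscr{P}}
\newcommand\Qq{\mathscr{Q}}
\newcommand\Ss{\mathscr{S}}
\newcommand\Oo{\mathscr{O}}
\newcommand\Hh{\mathbf{H}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Inverse theorems for the large sieve in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse sieve conjecture predicts that a set of $X^{\eps}$ integers up to $X$ which is badly distributed modulo many primes must come from the values of a polynomial. We prove forms of this prediction in $\F_q[t]$, for every $\eps>0$, when either the local conditions or the set itself have additive structure. In particular, if a set of size $X^{\eps}$ correlates with some additive character modulo each of many primes, then a large part of it lies in a translate of the image of a separable additive polynomial of degree between $p$ and $1/\eps$. Here $p$ is the characteristic. The characters may vary arbitrarily with the prime, and only primes of norm up to $(\log X)^{1+\eta}$ are used. The conjecture over the integers is not settled.
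\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textsc{Notation.} Fix a prime power $q=p^e$, on which all constants may depend. Put $R=\F_q[t]$, $K=\F_q(t)$ and $|f|=q^{\deg f}$. Let $R_n$ be the set of polynomials of degree less than $n$, and put $X=q^n$. A \emph{prime} $\pi$ is a monic irreducible polynomial. Its residue field is $\F_\pi$, and $\Tr:\F_\pi\to\F_p$ is the trace. A \emph{hyperplane} in $\F_\pi$ is a set $\{x:\Tr(cx)=u\}$ with $c\neq0$.

An \emph{additive polynomial} has the form $\psi(y)=\sum_i a_iy^{p^i}$, and it is \emph{separable} if $a_0\ne0$. A polynomial over $K$ has \emph{height at most $H$} if its coefficients can be written over a common denominator, with numerators and denominator of norm at most $H$. We say that a property holds for \emph{$\eta$-many primes} if, for each $k$ with $n\le q^k\le n^{1+\eta}$, it holds for at least a proportion $\eta$ of the primes of degree $k$.

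\medskip
A set of integers up to $X$ that misses a fixed proportion of the residue classes modulo every prime has at most $X^{1/2+o(1)}$ elements, by the large sieve. Questions of Croot and Elsholtz (see \cite{CL}) and of Helfgott and Venkatesh \cite{HV} have led to the conjecture that such a set is explained by a polynomial of bounded degree as soon as it has $X^{\eps}$ elements. Precise versions are \cite[Conjecture 6.3]{W1} and \cite[Conjecture 4.1]{Sh}.

Most work on this problem concerns sets of size close to $X^{1/2}$. Green and Harper \cite{GH} lowered the bound to $X^{1/2-c}$ in three situations: when the permitted classes have many additive quadruples, when they lie in a progression, and when the set has large additive energy. Croot, Mao and Yip \cite{CMY} studied short progressions further. Hanson \cite{Ha}, and then Croot, Mao, Pohoata and Yip \cite{CMPY}, showed that a nearly extremal set meets some quadratic in a growing, but subpolynomial, number of points. A proof of Ostmann's inverse Goldbach conjecture, the main application proposed in \cite{GH}, has been announced in \cite{OA}.

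For much smaller sets there are strong inverse theorems in dimension two and above \cite{HV,W1,W2}, also over global fields \cite{MPS}. These require the local densities to decay like a power of the prime, so they do not apply to the one-dimensional problem.

In this paper we work in $R$, where the large sieve has the same strength \cite{Hs}. We construct the polynomial for sets of size $X^{\eps}$, however small $\eps$ is.

\begin{theorem}\label{bias}
Let $\eps,\delta,\eta\in(0,1)$. There is a $C$ such that the following holds for $n\ge C$. Let $A\subset R_n$ with $|A|\ge X^{\eps}$. Suppose that for $\eta$-many primes $\pi$ there is a nontrivial additive character $\chi_\pi$ modulo $\pi$ with
\[ \Big|\sum_{a\in A}\chi_\pi(a)\Big|\ge\eta|A|. \]
Then there are $b\in R$ and a separable additive polynomial $\psi$ over $K$, of height at most $X^C$, such that
\[ p\le\deg\psi\le1/\eps\qquad\text{and}\qquad |A\cap(b+\psi(K))|\ge X^{-\delta}|A|. \]
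\end{theorem}

No compatibility between the characters at different primes is assumed. Taking $\eps>1/p$ shows that every set with such correlations has size at most $X^{1/p+o(1)}$. This is sharp, because $R_n$ contains $\gg X^{1/p}$ values of $y^p-y$, and they have trace zero modulo every prime. For $p=2$ this example is extremal for the large sieve. So the savings in \cite{GH} have no analogue in characteristic $2$, and an inverse theorem takes their place.

The range of primes is also close to the smallest possible. The multiples in $R_n$ of all primes of norm at most $n^{1-\eta}$ form a set of size $X^{1-o(1)}$.

The counterpart of removing a progression modulo each prime is removing a hyperplane.

\begin{corollary}\label{miss}
Let $\eps,\delta,\eta\in(0,1)$ and let $n$ be large. Suppose that $A\subset R_n$ avoids a hyperplane modulo $\eta$-many primes. Then $|A|\le X^{1/p+\delta}$. Moreover, all but at most $X^{\eps}$ elements of $A$ are covered by at most $X^{\delta}$ sets $b+\psi(K)$, with each $\psi$ as in Theorem \ref{bias}.
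\end{corollary}

If $A$ is confined to a hyperplane, one polynomial accounts for all of it. This is the central case, and the other results are deduced from its proof.

\begin{theorem}\label{hyper}
Let $\eps,\delta,\eta\in(0,1)$. There is a $C$ such that the following holds for $n\ge C$. Let $A\subset R_n$ with $|A|\ge X^{\eps}$, and suppose that $A \bmod \pi$ lies in a hyperplane for $\eta$-many primes $\pi$. Then $A$ is covered by at most $X^{\delta}$ translates of $\psi(K)$, where $\psi$ is a separable additive polynomial of height at most $X^C$ with $p\le\deg\psi\le1/\eps$.
\end{theorem}

Next we allow arbitrary local conditions, and ask instead that $A$ be an approximate group.

\begin{theorem}\label{doubling}
Let $\eps,\delta,\eta\in(0,1)$. There is a $C$ such that the following holds for $n\ge C$. Let $A\subset R_n$ satisfy $|A|\ge X^{\eps}$ and $|A+A|\le X^{1/C}|A|$. Suppose that $|A\bmod\pi|\le(1-\eta)|\pi|$ for $\eta$-many primes $\pi$. Then the conclusion of Theorem \ref{hyper} holds.
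\end{theorem}

For larger sets, a few more primes remove the loss of $X^{\delta}$ in Theorem \ref{hyper}.

\begin{theorem}\label{robust}
Let $\eps\in(0,1)$. There is a $C$ such that the following holds for $n\ge C$. Let $A\subset R_n$ with $|A|\ge X^{1/(2p)+\eps}$, and suppose that $A\bmod\pi$ lies in a hyperplane whenever $n\le|\pi|\le n^C$. Then $A\subset b+\psi(K)$ for some $b\in R$ and some separable additive $\psi$ of degree $p$ and height at most $X^C$.
\end{theorem}

In characteristic $2$ a hyperplane consists of half of the residue classes. For sieves of this kind, Theorem \ref{robust} puts the whole set inside the image of one quadratic, and it does so down to size $X^{1/4+\eps}$.

\medskip
These results fall short of the full conjecture. They depend on the Frobenius map, so they say nothing about $\mathbb{Z}$. They do not reach sets with no additive structure at all, such as the squares in odd characteristic. Our use of compactness also gives no value for $C$.

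The new argument is in Section \ref{sec-hyper}. It uses only linear algebra and the facts about additive polynomials collected in the appendix. Sections \ref{sec-bias} and \ref{sec-doubling} reduce Theorems \ref{bias} and \ref{doubling} to it, using the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao. Section \ref{sec-robust} proves Theorem \ref{robust}.

\section{Limits, and tools from additive combinatorics}

\textsc{Passing to a limit.} We prove Theorems \ref{bias}, \ref{hyper} and \ref{doubling} by contradiction. If one of them fails for some $\eps,\delta,\eta$, then for each positive integer $j$ there is a counterexample with $C=j$, and so with $n=n_j\ge j$. Fix a nonprincipal ultrafilter on the indices $j$.

In Sections \ref{sec-hyper}--\ref{sec-doubling}, objects may depend on $j$ unless they are called \emph{fixed}. Assertions are understood to hold for all $j$ in some member of the ultrafilter, so any finite number of them may be combined. A bounded integer may be regarded as fixed. The plain symbol $\lim$ denotes the limit along the ultrafilter, $o(1)$ denotes a quantity with limit $0$, and implied constants are independent of $j$. To reach a contradiction, it suffices to prove the conclusion of the theorem with $\psi$ of height $X^{O(1)}$.

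We shall use the following diagonal principle.
\begin{itemize}
\item[(D)] Let $B_1\supset B_2\supset\cdots$ be finite sets, nested for every $j$. Suppose that $|B_i|\ge Y$ for each fixed $i$. Then there is a set $B$ with $|B|\ge Y$ and $B\subset B_i$ for each fixed $i$.
\end{itemize}
Indeed, take $B=B_i$ for the largest $i\le j$ with $|B_i|\ge Y$. If the $B_i$ are groups, then so is $B$.

Let $\tau\in(0,1]$ be fixed. A set of primes is \emph{rich at $\tau$} if it contains at least $n^{1+\tau/2-o(1)}$ primes of norm at most $n^{1+\tau}$. It is \emph{rich} if it is rich at arbitrarily small fixed $\tau$. A set of $\eta$-many primes is rich, and deleting $O(n)$ primes preserves richness.

An additive subgroup $V\le R$ is \emph{deficient} at $\pi$ if $V\bmod\pi\ne\F_\pi$. For a finite group $V$ we write $\dim V=\log_q|V|$.

\medskip
\textsc{Additive combinatorics.} Let $G$ be a finite vector space over $\F_p$. The polynomial Freiman--Ruzsa theorem \cite{GGMT1,GGMT2} states the following.
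\begin{itemize}
\item[(PFR)] If $B\subset G$ and $|B+B|\le M|B|$, then $B$ is covered by $(2M)^{O(1)}$ cosets of a subgroup of size at most $|B|$.
\end{itemize}
Combining this with the Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV} gives:
\begin{itemize}
\item[(E)] If $B$ has at least $|B|^3/M$ additive quadruples, then some coset of a subgroup of size at most $|B|$ contains at least $(2M)^{-O(1)}|B|$ elements of $B$.
\end{itemize}

We also need the entropic forms. Write $\Hh$ for Shannon entropy and $\mathbf I$ for mutual information. Put $d[U;U']=\Hh(U-U')-\frac12\Hh(U)-\frac12\Hh(U')$, computed with independent copies. For any jointly distributed $U,U'$ with sum $Z$, we have \cite[Appendix A]{GGMT1}
\begin{equation}\label{bsg}
\E_z\,d[(U|Z=z);(U'|Z=z)]\le3\mathbf I(U;U')+2\Hh(Z)-\Hh(U)-\Hh(U').
\end{equation}
By \cite{GGMT2}, for any $U,U'$ there is a subgroup $S$ whose uniform distribution is at distance $O(d[U;U'])$ from $U$. That distance equals $\Hh(U\bmod S)+\frac12(\log|S|-\Hh(U))$. Since $\Hh(U)\le\Hh(U\bmod S)+\log|S|$, it follows that
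\begin{equation}\label{epfr}
\Hh(U\bmod S)\ll d[U;U'],\qquad \log|S|\le\Hh(U)+O(d[U;U']).
\end{equation}

\section{Sieving by hyperplanes}\label{sec-hyper}

Theorem \ref{hyper} follows by applying the next proposition to the group generated by $A-A$.

\begin{proposition}\label{linear}
Let $\eps>0$ be fixed. Let $V\le R_n$ be deficient at a rich set of primes, with $\lim(\dim V)/n\ge\eps$. Then there is a separable additive $\psi$ over $K$, of height $X^{O(1)}$ and with $p\le\deg\psi\le1/\eps$, such that $V\cap\psi(K)$ has index $X^{o(1)}$ in $V$.
\end{proposition}

The main step is to show that many of the local conditions come from one polynomial.

\begin{proposition}\label{key}
Let $n\le m_0=O(n)$, and let $U\le R_{m_0}$ satisfy $\lim(\dim U)/m_0=\theta>0$. Let $\Pp$ be rich, and for $\pi\in\Pp$ let $c_\pi\in\F_\pi^\times$ satisfy $\Tr(c_\pi u)=0$ for all $u\in U$. Then there are a rich set $\Pp'\subset\Pp$ and a separable additive $L$ over $R$, of height $X^{O(1)}$ and with $p\le\deg L\le1/\theta$, such that
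\[ \Tr(c_\pi L(y))=0\qquad(\pi\in\Pp',\ y\in\F_\pi). \]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{linear} given Proposition \ref{key}]
Call $(U,m,\lambda)$ an \emph{enlargement} of $V$ if
\begin{itemize}
\item $n\le m=O(n)$, and $\lambda\in R\setminus\{0\}$ has degree $O(n)$;
\item $\lambda V\le U\le R_m$, and $U$ is deficient at a rich set of primes.
\end{itemize}
Its \emph{density} is $\lim(\dim U)/m$. Let $\sigma$ be the supremum of the densities of all enlargements. As $(V,n,1)$ is one of them, $\sigma\ge\eps$.

Choose an enlargement whose density $\theta$ is so close to $\sigma$ that $\lfloor1/\theta\rfloor=\lfloor1/\sigma\rfloor$. At each prime where $U$ is deficient, choose $c_\pi\neq0$ annihilating $U$. Proposition \ref{key} gives $\Pp'$ and $L$, with $p\le d:=\deg L\le1/\sigma$.

Let $a$ be the leading coefficient of $L$. Then $\tilde L(z)=a^{d-1}L(z/a)$ is monic, with coefficients in $R$ of degree $O(n)$. If $u$ is a sufficiently large fixed multiple of $n$, then
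\[ U':=a^{d-1}U+\tilde L(R_u)\subset R_{du}. \]
For every $\pi\in\Pp'$ not dividing $a$, the functional $x\mapsto\Tr(c_\pi a^{1-d}x)$ vanishes on $U'$. Hence $(U',du,a^{d-1}\lambda)$ is an enlargement, and so
\[ \dim U'\le(\sigma+o(1))du\le u+o(n). \]
But $\dim\tilde L(R_u)\ge u-\log_qd$. Thus $\tilde L(R_u)$ has index $X^{o(1)}$ in $U'$. Since $U'$ contains $a^{d-1}\lambda V$, we may take $\psi=\lambda^{-1}L$.
\end{proof}

Here is the idea behind Proposition \ref{key}. An additive polynomial respects our condition at $\pi$ as soon as it does so on a basis of $\F_\pi$, that is, at about $\log_pn$ points. We can afford about $\log_pn$ coefficients, so a dimension count gives many additive polynomials that respect all the conditions. Their degrees may be nearly $n$, which is too large to be useful.

However, if too many of them had large degree, their values would make the sifted set denser at a greater height. We work at a height where the density is almost maximal, and deduce that many have small degree. A resultant argument then shows that these have a common left factor.

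We need two counting lemmas. Write
\[ \Oo(s,m)=\Big\{\sum_{0\le i<s}a_iy^{p^i}:a_i\in R_m\Big\}. \]
Given a finite set $\Qq$ of primes and elements $c_\pi\in\F_\pi^\times$, put
\[ W=\{v\in R:\Tr(c_\pi v)=0\text{ for all }\pi\in\Qq\},\qquad W[m]=W\cap R_m, \]
\[ I(s,m)=\{L\in\Oo(s,m):L(R)\subset W\}. \]
Let $\Lambda_i(m)\le R_m$ be the group of coefficients of $y^{p^i}$ in the members of $I(i+1,m)$. Filtering by degree gives
\begin{equation}\label{filter}
\dim I(s,m)=\sum_{i<s}\dim\Lambda_i(m).
\end{equation}

\begin{lemma}[Interpolation at two scales]\label{interp}
Suppose that the primes in $\Qq$ have degree at most $k$, and let $k_0\le k$. Define $W_0\supset W$ using only the primes in $\Qq$ of degree at most $k_0$. Then, with $m^+=m+kp^r$,
\begin{align*}
\dim I(r,m)\ge rm&-ek_0\big(m^+-\dim W[m^+]\big)\\
&-e(k-k_0)\big(\dim W_0[m^+]-\dim W[m^+]\big).
\end{align*}
\end{lemma}

\begin{proof}
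Every $L\in\Oo(r,m)$ maps $R_k$ into $R_{m^+}$. First require that $L(y)\in W$ for the $ek_0$ elements $y$ of an $\F_p$-basis of $R_{k_0}$. The cost in dimension is at most the first subtracted term.

The residue $L(y)\bmod\pi$ depends only on $y\bmod\pi$, and $R_{k_0}$ covers $\F_\pi$ when $\deg\pi\le k_0$. So these $L$ already satisfy $L(R)\subset W_0$.

Now extend the basis to a basis of $R_k$. For each of the $e(k-k_0)$ new elements $y$, the value $L(y)$ lies in $W_0[m^+]$. Requiring it to lie in $W[m^+]$ for all such $y$ costs at most the second subtracted term. The remaining $L$ have $L(R_k)\subset W$, and hence $L(R)\subset W$.
\end{proof}

\begin{lemma}[Propagation to greater heights]\label{prop}
If $p^i\le m$ and $m'\ge4m$, then
\[ \dim W[m']\ge\frac{m'-4m}{m+p^i}\dim\Lambda_i(m). \]
\end{lemma}

\begin{proof}
Put $P=p^i$. The nonzero elements of $\Lambda_i(m)$ have at least $\dim\Lambda_i(m)$ distinct degrees. These degrees occupy at least $P\dim\Lambda_i(m)/(m+P)$ classes modulo $P$. Each such class contains at least $(m'-4m)/P$ integers $D\in[3m,m')$.

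Given such a $D$, choose $L\in I(i+1,m)$ whose coefficient $a$ of $y^P$ satisfies $D=\deg a+hP$ for an integer $h$. Then $hP\ge2m$. For $\beta\in\F_q^\times$, the term $a\beta^Pt^{hP}$ of $L(\beta t^h)$ has degree $D$. All other terms have degree less than $m+hP/2\le D$. So $W$ contains polynomials of degree $D$ with every nonzero leading coefficient, and each such $D$ contributes $1$ to $\dim W[m']$.
\end{proof}

From the appendix we use the adjoint $L^*$ of an additive polynomial, the finite group $Z(\Ss)\subset\overline K$ of common zeros of the adjoints of a family $\Ss$, and Lemma \ref{algebra}.

\begin{proof}[Proof of Proposition \ref{key}]
For fixed $\tau\in(0,1]$, define $W_\tau$, $I_\tau$ and $\Lambda_{\tau,i}$ as above, using $\Qq=\{\pi\in\Pp:|\pi|\le n^{1+\tau}\}$. Put $r=\lfloor\log_p(n/\log^2n)\rfloor$. For a fixed positive integer $M$ we write $m=Mm_0$ and set
\[ w(\tau,M)=\lim\frac{\dim W_\tau[m]}{m},\qquad f(\tau,M)=\lim\frac{\dim I_\tau(r,m)}{rm}. \]
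Finally let
\[ w(\tau)=\sup_Mw(\tau,M),\qquad w=\sup_\tau w(\tau),\qquad\Delta(\tau)=w-w(\tau). \]
Since $U\subset W_\tau[m_0]$, we have $\theta\le w\le1$. Since $W_\tau$ grows as $\tau$ decreases, $\Delta(\tau)\to0$ as $\tau\to0$.

\smallskip
\emph{Step 1: counting additive polynomials.} Let $0<\tau_0<\tau$ be fixed. Apply Lemma \ref{interp} with $k=\lfloor(1+\tau)\log_qn\rfloor$ and $k_0=\lfloor(1+\tau_0)\log_qn\rfloor$. Here $kp^r=o(n)$, $ek=(1+\tau+o(1))r$ and $ek_0=(1+\tau_0+o(1))r$. Hence
\[ f(\tau,M)\ge1-(1+\tau_0)(1-w(\tau,M))-(\tau-\tau_0)(w-w(\tau,M)). \]
Letting $\tau_0\to0$ gives
\begin{equation}\label{lower}
f(\tau,M)\ge(1+\tau)w(\tau,M)-\tau w.
\end{equation}
On the other hand, \eqref{filter} and Lemma \ref{prop} give
\begin{equation}\label{upper}
f(\tau,M)\le\lim\max_{i<r}\frac{\dim\Lambda_{\tau,i}(m)}{m}\le\liminf_{M'\to\infty}w(\tau,M')\le w(\tau).
\end{equation}
Combine these and take the supremum over $M$. This shows that $\liminf_{M'}w(\tau,M')\ge w(\tau)-\tau\Delta(\tau)$. Substituting back into \eqref{lower}, we obtain
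\begin{equation}\label{near}
\liminf_{M\to\infty}f(\tau,M)\ge w(\tau)-3\tau\Delta(\tau).
\end{equation}
The loss here is $o(\tau)$ as $\tau\to0$. This is the reason for using two scales in Lemma \ref{interp}.

\smallskip
\emph{Step 2: lowering the degree.} Fix $\xi\in(0,w/4)$ so small that $\lfloor1/(w-3\xi)\rfloor=\lfloor1/w\rfloor$, and put $\xi_\nu=2^{-\nu}\xi$ for $\nu\ge1$. Choose fixed numbers $\tau_1>\tau_2>\cdots$ tending to $0$, such that $\Pp$ is rich at $\tau_\nu$ and $\Delta(\tau_\nu)<\xi_\nu^2/3$. Put
\[ s_\nu=\lceil\xi_\nu\tau_\nu r\rceil,\qquad\Ss_\nu(M)=I_{\tau_\nu}(s_\nu,m). \]
If $M$ is sufficiently large in terms of $\nu$, then \eqref{filter}, \eqref{upper} and \eqref{near} give
\begin{align}
\dim\Ss_\nu(M)&\ge\big(w(\tau_\nu)-\xi_\nu^2\tau_\nu\big)rm-w(\tau_\nu)(r-s_\nu)m-o(rm)\notag\\
&=\big(w(\tau_\nu)-\xi_\nu-o(1)\big)s_\nu m\ \ge\ (w-2\xi_\nu)s_\nu m.\label{short}
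\end{align}
By Lemma \ref{algebra}(ii), the group $Z(\Ss_\nu(M))$ has bounded size. It decreases as $M$ increases, so it takes a single value $Z_\nu$ for all sufficiently large fixed $M$.

Let $\pi\in\Pp$ have norm at most $n^{1+\tau_\nu}$. By \eqref{adjoint}, $L^*(c_\pi)=0$ for every $L\in\Ss_\nu(M)$. Lemma \ref{algebra}(iii) then shows that $Z_\nu$ explains $c_\pi$, in the sense defined in the appendix, with at most
\[ 3mp^{2s_\nu}\ll n^{1+2\xi_\nu\tau_\nu}\le n^{1+\tau_\nu/4} \]
exceptional primes. So the set of $\pi\in\Pp$ for which $Z_\nu$ explains $c_\pi$ is rich at $\tau_\nu$.

\smallskip
\emph{Step 3: one group serves infinitely many scales.} Fix $N$, and take $M$ large enough for all $\nu\le N$. Let $\mathscr T_\nu$ be the group of all sums
\[ \sum_{0\le h<\lfloor r/s_\nu\rfloor}L_h\big(y^{p^{hs_\nu}}\big),\qquad L_h\in\Ss_\nu(M). \]
The adjoints of these polynomials vanish on $Z_\nu$. The summands involve different monomials, so \eqref{short} gives $\dim\mathscr T_\nu\ge(w-3\xi_\nu-o(1))rm$.

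Each $\mathscr T_\nu$ is contained in $I_{\tau_N}(r,m)$, which has dimension at most $(w+o(1))rm$ by \eqref{upper}. Therefore
\[ \dim(\mathscr T_1\cap\dots\cap\mathscr T_N)\ge(w-3\xi-o(1))rm. \]
The adjoint of every member of this intersection vanishes on $Z_1+\dots+Z_N$. Lemma \ref{algebra}(ii) and the choice of $\xi$ now give
\[ |Z_1+\dots+Z_N|\le1/w. \]
So there are at most $2^{1/w}$ distinct groups among $Z_1,\dots,Z_N$, whatever the value of $N$. Hence there is a $\nu_0$ such that $Z_\nu=Z_{\nu_0}$ for infinitely many fixed $\nu$.

Let $\Pp'$ be the set of $\pi\in\Pp$ for which $Z_{\nu_0}$ explains $c_\pi$. By Step 2 it is rich. The trivial group explains no nonzero element, so $|Z_{\nu_0}|\ge p$. Apply Lemma \ref{algebra}(i) to $\Ss_{\nu_0}(M)$ for one large fixed $M$. We obtain a separable additive $L$ over $R$, of height $X^{O(1)}$, with $Z(L)=Z_{\nu_0}$ and $\deg L=|Z_{\nu_0}|\le1/\theta$. For $\pi\in\Pp'$ we have $L^*(c_\pi)=0$, and \eqref{adjoint} completes the proof.
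\end{proof}

\section{Sets with a large Fourier coefficient}\label{sec-bias}

In this section we prove Theorem \ref{bias} and Corollary \ref{miss}. The task is to pass from characters that are biased on $A$ to characters that are constant on a large subset of $A$. This is a question of approximate duality, which Ben-Sasson, Lovett and Ron-Zewi \cite{BLR} connected with (PFR). We need a version that retains many of the characters.

We begin with a lemma on random subspaces. A statement of this kind, drawn from the same two entropic inputs, appears in \cite[\S3]{U4}. We include a proof.

\begin{lemma}\label{subspace}
Let $\mathcal W$ be a random subspace of a finite vector space over $\F_p$, and let $U$ be a uniformly random element of $\mathcal W$. If $\Hh(U)\le h_0$, then there is a deterministic subspace $S$ with $\log|S|\le12h_0$ and $\mathbb P(\mathcal W\subset S)\ge\frac14\exp(-O(h_0))$.
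\end{lemma}

\begin{proof}
By a \emph{sample} we mean a uniform element of $\mathcal W$ which, given $\mathcal W$, is independent of everything constructed earlier. Suppose that we have a random variable $Y$ and a subspace $S$ determined by $Y$. Initially both are trivial. Write bars for reduction modulo $S$, and put $h=\Hh(\bar U|Y)$ for a sample $U$. We show how to halve $h$.

Let $T$ be a large constant and let $U_1,U_2,\dots$ be samples. The numbers $h^{(i)}=\Hh(\bar U_{i+1}|Y,\bar U_1,\dots,\bar U_i)$ are nonnegative and decrease from $h^{(0)}=h$. So $h^{(i)}-h^{(i+1)}\le h/T$ for some $i<T$. Put $Y'=(Y,\bar U_1,\dots,\bar U_i)$.

Take two more samples $U,U'$, and put $Z=\bar U+\bar U'$ and $Y''=(Y',Z)$. Then $\mathbf I(\bar U;\bar U'|Y')\le h/T$. Also $\bar U$, $\bar U'$ and $Z$ have the same law given $Y'$. By \eqref{bsg}, the distance between $(\bar U|Y'')$ and $(\bar U'|Y'')$ is at most $3h/T$ on average.

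Apply \eqref{epfr} for each value of $Y''$. If $T$ is large enough, we get a subspace $S''\supset S$, determined by $Y''$, with
\[ \Hh(U\bmod S''\,|\,Y'')\le h/2,\qquad\E\log|S''/S|\le3h/2. \]
Moreover $\Hh(Y'')\le\Hh(Y)+Th$. Given $\mathcal W$, the variables $U$ and $U+U'$ are independent, so $U$ is still a sample relative to $Y''$. We may therefore repeat the construction with $(Y'',S'')$.

Stop once $h\le1/10$. Summing geometric series gives $\Hh(Y)\le2Th_0$ and $\E\log|S|\le3h_0$. Also
\[ \mathbb P(\mathcal W\not\subset S)\log2\le\Hh(\bar U|Y,\mathcal W)\le1/10. \]
By Markov's inequality, with probability at least $1/4$ the following all hold: $\mathcal W\subset S$, $\log|S|\le12h_0$, and the value taken by $Y$ has probability at least $\exp(-8Th_0)$. There are at most $\exp(8Th_0)$ such values, and one of them supplies the required $S$.
\end{proof}

Let $\Gamma$ be a probability measure on the characters of $R_n$. By a \emph{$\Gamma$-average} we mean a function $\phi=\sum_\chi\Gamma(\chi)\omega_\chi\chi$ with $|\omega_\chi|\le1$.

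\begin{lemma}\label{spectrum}
Let $0<\theta\le1/2$ and $D\ge\log(1/\theta)$. Suppose that a $\Gamma$-average $\phi$ satisfies $|\phi|\ge\theta$ on at least a proportion $\exp(-D)$ of a coset of $V\le R_n$. Then there is $V'\le V$, of index $\exp(O(D))$, such that the characters trivial on $V'$ have $\Gamma$-measure at least $\theta^{O(1)}$. The implied constants depend only on $p$.
\end{lemma}

\begin{proof}
Put $m=2\lceil D/\log(1/\theta)\rceil$. Let $\gamma_1,\dots,\gamma_m$ be the restrictions to $V$ of independent characters with law $\Gamma$, written additively. The mean of $|\phi|^m$ on the coset is at least $\exp(-D)\theta^m\ge\exp(-5D)$. Expanding this moment shows that the event $\sum_i(-1)^i\gamma_i=0$ has probability at least $\exp(-5D)$.

Condition on this event. The resulting law has relative entropy at most $5D$ with respect to a product measure. So for each $J\subset\{1,\dots,m\}$, the mutual information between $(\gamma_i)_{i\in J}$ and $(\gamma_i)_{i\notin J}$ is at most $5D$. The sum $\sum_{i\in J}(-1)^i\gamma_i$ is determined by either tuple, and hence has entropy at most $5D$.

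Let $\mathcal W$ be the span of the $\gamma_i$. Put $U=\sum_ia_i(-1)^i\gamma_i$, with independent uniform $a_i\in\F_p$. Grouping the terms according to the value of $a_i$ gives $\Hh(U)\le m\log p+5pD\ll D$.

Lemma \ref{subspace} provides a subspace $S$ of size $\exp(O(D))$ that contains every $\gamma_i$ with conditional probability at least $\exp(-O(D))$. Removing the conditioning, we find that $\Gamma\{\chi:\chi|_V\in S\}^m\ge\exp(-O(D))$. Take $V'$ to be the annihilator of $S$.
\end{proof}

The next lemma removes the density assumption, by taking iterated difference sets as in \cite{BLR}.

\begin{lemma}\label{duality}
Let $\theta,\rho\in(0,1/2]$ be fixed. Suppose that a $\Gamma$-average has modulus at least $\theta$ throughout a nonempty set $B\subset R_n$. Then there is $B'\subset B$ with $|B'|\ge X^{-\rho}|B|$, such that the characters constant on $B'$ have $\Gamma$-measure $\gg1$.
\end{lemma}

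\begin{proof}
Put $B_0=B$, $\theta_0=\theta$ and $\theta_{i+1}=\theta_i^2/2$. Suppose that some $\Gamma$-average has modulus at least $\theta_i$ throughout $B_i$. Then there are unimodular weights $z_x$ with $\sum_\chi\Gamma(\chi)|\E_{x\in B_i}z_x\chi(x)|\ge\theta_i$. Put $\phi_+=\sum_\chi\Gamma(\chi)\chi$. The Cauchy--Schwarz inequality gives
\[ \E_{x,x'\in B_i}|\phi_+(x-x')|\ge\theta_i^2. \]
So $|\phi_+(x-x')|\ge\theta_{i+1}$ for at least a proportion $\theta_{i+1}$ of the pairs. By dyadic pigeonholing there is a set $B_{i+1}$ of such differences, whose numbers of representations agree up to a factor $2$, which accounts for a proportion $\gg1/n$ of all pairs.

Let $N$ be a large fixed integer. As $1\le|B_i|\le X$, there is an $i<N$ with $|B_{i+1}|\le X^{1/N}|B_i|$. By Cauchy--Schwarz, $B_i$ has at least $X^{-1/N-o(1)}|B_i|^3$ additive quadruples. By (E), some coset of a subgroup $V$ with $|V|\le|B_i|$ contains at least $X^{-O(1/N)}|B_i|$ elements of $B_i$.

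Lemma \ref{spectrum} gives $V'\le V$, of index $X^{O(1/N)}$, on which characters of total measure $\gg1$ are trivial. Some coset of $V'$ contains a proportion $X^{-O(1/N)}$ of $B_i$. The constants in these exponents do not depend on $N$.

If a coset of $V'$ contains a proportion $\beta$ of $B_{l+1}$, then it contains $x-x'$ for a proportion $\gg\beta/n$ of the pairs from $B_l$. Fixing a suitable $x'$, we see that some coset contains a proportion $\gg\beta/n$ of $B_l$. Descending to $l=0$ and taking $N$ large proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bias}]
For fixed $\nu\ge1$ put $\tau_\nu=\eta/\nu$. Let $\Qq_\nu$ consist of the primes of degree $\lfloor(1+\tau_\nu)\log_qn\rfloor$ at which the hypothesis holds. Then $|\Qq_\nu|=n^{1+\tau_\nu-o(1)}$. With suitable phases, $\phi_\nu=\E_{\pi\in\Qq_\nu}\omega_\pi\chi_\pi$ has mean at least $\eta$ on $A$. For $B\subset A$ write $\mu(B)=\lim|B|/|A|$. The sets $G_\nu=\{a\in A:|\phi_\nu(a)|\ge\eta/2\}$ satisfy $\mu(G_\nu)\ge\eta/2$.

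We first find $\nu_1<\nu_2<\cdots$ such that $\mu(G_{\nu_1}\cap\dots\cap G_{\nu_i})>0$ for every $i$. This is a standard intersectivity argument. Call $B$ \emph{good} if $\limsup_\nu\mu(B\cap G_\nu)>0$, so that $A$ is good. If $B$ is good, then $B\cap G_\nu$ is good for infinitely many $\nu$. Otherwise we could select arbitrarily many sets $B\cap G_\nu$, with measures bounded below and with arbitrarily small pairwise intersections, which is impossible. Iterating gives the $\nu_i$. By (D) there is $A_0\subset A$, with $|A_0|\ge|A|/n$, contained in every $G_{\nu_i}$.

Fix $\rho\in(0,\min(\eps,\delta))$ with $\lfloor1/(\eps-\rho)\rfloor=\lfloor1/\eps\rfloor$. Apply Lemma \ref{duality} successively to the averages $\phi_{\nu_i}$, with parameters $2^{-i}\rho$. We obtain sets $A_0\supset A_1\supset\cdots$ with $|A_i|\ge X^{-\rho}|A_0|$, such that $\chi_\pi$ is constant on $A_i$ for $\gg_i|\Qq_{\nu_i}|$ primes $\pi\in\Qq_{\nu_i}$.

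By (D) there is a set $A'$ with $|A'|\ge X^{-\rho}|A_0|$ contained in every $A_i$. The group generated by $A'-A'$ is then deficient at a rich set of primes. By Proposition \ref{linear}, with $\eps-\rho$ in place of $\eps$, the set $A'$ is covered by $X^{o(1)}$ translates of a suitable $\psi(K)$. One of these contains at least $X^{-\rho-o(1)}|A|\ge X^{-\delta}|A|$ elements of $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{miss}]
Let $B\subset A$ be nonempty. If $A$ avoids the hyperplane $\Tr(cx)=u$, then
\[ \sum_{l=1}^{p-1}\E_{a\in B}\,\zeta^{l(\Tr(ca)-u)}=-1, \]
where $\zeta\in\mathbb C$ is a primitive $p$th root of unity. So $B$ satisfies the correlation hypothesis of Theorem \ref{bias}, with $\min(\eta,1/p)$ in place of $\eta$. This gives the bound on $|A|$.

Now apply that theorem repeatedly, with $\delta/2$ in place of $\delta$. Each application removes a proportion at least $X^{-\delta/2}$ of the remaining elements. Fewer than $X^{\eps}$ remain after $O(X^{\delta/2}\log X)$ steps.
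\end{proof}

\section{Sieving sets of small doubling}\label{sec-doubling}

We turn to Theorem \ref{doubling}. It rests on the following form of the large sieve, which works inside an arbitrary subgroup.

\begin{lemma}\label{relative}
Let $V\le R_n$, and let $T\subset b+V$ satisfy $|T|\ge X^{-o(1)}|V|$, where $b\in R_n$. Suppose that $|T\bmod\pi|\le(1-\eta)|\pi|$ for $\eta$-many primes. Then, for any fixed $\tau\in(0,\eta]$ and $\rho>0$, some subgroup of index at most $X^\rho$ in $V$ is deficient at $n^{1+\tau/2}$ or more primes of norm at most $n^{1+\tau}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{doubling} given Lemma \ref{relative}]
In our sequence of counterexamples, $|A+A|\le X^{o(1)}|A|$. By (PFR), $A$ is covered by $X^{o(1)}$ cosets of a subgroup $V\le R_n$ with $X^{-o(1)}|A|\le|V|\le|A|$. Let $T$ be the largest intersection of $A$ with one of these cosets.

Fix $\rho$ as in the proof of Theorem \ref{bias}. Apply the lemma with parameters $\eta/\nu$ and $2^{-\nu}\rho$ for $\nu=1,2,\dots$, and then apply (D) to the successive intersections of the resulting subgroups. This gives $V'\le V$, of index at most $X^\rho$, that is deficient at a rich set of primes. By Proposition \ref{linear}, $A$ is covered by $X^{\rho+o(1)}\le X^\delta$ translates of a suitable $\psi(K)$.
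\end{proof}

\begin{proof}[Proof of Lemma \ref{relative}]
Put $k=\lfloor(1+\tau)\log_qn\rfloor$. Let $\Qq$ consist of the primes of degree $k$ at which the hypothesis holds, so that $|\Qq|=n^{1+\tau-o(1)}$. For $\pi\in\Qq$, let $g_\pi$ be the indicator function of $T\bmod\pi$ minus its mean. Then $|g_\pi|\le1$, and $g_\pi\ge\eta$ on $T$.

Let $c\in(0,\tau/4]$ be small and fixed. Write $g_\pi=g_\pi^\sharp+g_\pi^\flat$, where $g_\pi^\sharp$ collects the Fourier coefficients of modulus at least $n^{-c}$. By Parseval's identity, the moduli of these coefficients sum to at most $n^c$. Consequently $\|g_\pi^\flat\|_\infty\le2n^c$. Also $g_\pi^\flat$ is real and $\E|g_\pi^\flat|\le1$. One of the functions $\E_{\pi\in\Qq}g_\pi^\sharp$ and $\E_{\pi\in\Qq}g_\pi^\flat$ has modulus at least $\eta/2$ on at least half of $T$.

Suppose that it is the first. Give each character a weight proportional to the modulus of its coefficient in $\E_\pi g_\pi^\sharp$. These moduli have sum between $\eta/2$ and $n^c$. We obtain a probability measure $\Gamma$ to which Lemma \ref{spectrum} applies, with $\theta=\eta n^{-c}/2$ and $D=o(n)$. Each prime carries $\Gamma$-measure at most $1/(\theta|\Qq|)$. So a subgroup of index $X^{o(1)}$ in $V$ is deficient at $\theta^{O(1)}|\Qq|$ or more primes. This exceeds $n^{1+\tau/2}$ if $c$ is small enough.

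Suppose instead that it is the second, and that the lemma is false. Put $J=2\lfloor\rho n/2k\rfloor$. Since $J=o(n)$, we have
\begin{equation}\label{moment}
X^{-o(1)}\le\E_{x\in b+V}\big(\E_{\pi\in\Qq}g_\pi^\flat(x)\big)^J=\E_{\pi_1,\dots,\pi_J\in\Qq}\ \E_{x\in b+V}\prod_{i=1}^Jg_{\pi_i}^\flat(x).
\end{equation}
Call an index $i$ \emph{dependent} if the subgroup $V\cap\pi_1R\cap\dots\cap\pi_{i-1}R$ is deficient at $\pi_i$. This subgroup has index at most $X^\rho$ in $V$. So, given the earlier primes, $i$ is dependent with probability at most $\beta=n^{1+\tau/2}/|\Qq|=n^{-\tau/2+o(1)}$.

If $i$ is not dependent, then $x\bmod\pi_i$ is uniform given the residues of $x$ modulo the earlier primes. For a tuple with $l$ dependent indices, this gives two bounds on the inner mean in \eqref{moment}.

First, taking absolute values and conditioning on one residue at a time, its modulus is at most $(2n^c)^l$.

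Second, the image of $V$ in $\prod_i\F_{\pi_i}$ has index at most $q^{kl}\le n^{2l}$. So at most $n^{2l}$ terms survive when we expand in characters, and the modulus is at most $n^{2l-cJ}$.

Use the second bound when $l\le cJ/4$, and the first bound otherwise. As $2n^c\beta\le n^{-\tau/4+o(1)}$, the right side of \eqref{moment} is at most
\[ n^{-cJ/2}+2^J(2n^c\beta)^{cJ/4}. \]
Since $J\log n\gg n$, this is at most $X^{-c'}$ for some fixed $c'>0$, a contradiction.
\end{proof}

\section{Robustness}\label{sec-robust}

It remains to prove Theorem \ref{robust}. No limits are needed in this section, and implied constants may depend on $\eps$.

\begin{proof}[Proof of Theorem \ref{robust}]
Let $V$ be the group generated by $A-A$, and apply Theorem \ref{hyper} to $V$ with $\delta=\eps/2$. The resulting $\psi$ has degree less than $2p$, hence equal to $p$, and $|V\cap\psi(K)|\ge X^{1/(2p)+\eps/2}$. We shall show that $V\subset\psi(K)$. After rescaling the variable,
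\[ \psi(z)=(z^p+az)/g, \]
where $a,g\in R$ are nonzero and have degree $O(n)$.

Let $Y=\{z\in K:\psi(z)\in V\}$. Its elements are integral over $R$, so $Y\subset R$. Write $z^p+az=\prod_\zeta(z-\zeta)$, and fix an extension of each valuation of $K$ to $\overline K$. Let $z\in Y$. For each prime power $\varpi^\alpha$ exactly dividing $g$, some factor $z-\zeta$ has valuation at least $\alpha/p$ at $\varpi$. At infinity, some factor has norm at most $(|g|X)^{1/p}$.

Classify the elements of $Y$ according to these choices of $\zeta$. As $g$ has $O(n/\log n)$ distinct prime factors, there are $X^{o(1)}$ classes. Two elements of the same class differ by an element of $g_1R_m$, where $g_1=\prod\varpi^{\lceil\alpha/p\rceil}$ and $m=\lfloor n/p\rfloor+1$. Hence, for large $n$, the group $Y_1=\{z\in R_m:g_1z\in Y\}$ satisfies
\begin{equation}\label{dense}
|Y_1|\ge q^{(1+\eps)m/2}.
\end{equation}

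Let $k$ satisfy $n^{3/\eps}\le q^k\le n^{1+3/\eps}$. We claim that $Y_1$ is deficient at fewer than $q^k/n$ primes of degree $k$. This is the usual large sieve argument. If the claim fails, choose for each such prime a nontrivial character that is trivial on $Y_1$. Form all products of $J=\lfloor m/2k\rfloor$ distinct characters from this list. These products are distinct on $R_m$, because $R_m$ covers every residue class to a modulus of degree at most $m$. Therefore
\[ q^m/|Y_1|\ge(q^k/n^2)^J\ge q^{(1-2\eps/3-o(1))m/2}, \]
which contradicts \eqref{dense}.

Now suppose that $v\in V\setminus\psi(K)$. The roots of the separable polynomial $F(z)=z^p+az-gv$ form an affine line over $\F_p$. Its Galois group $G$ acts on this line by affine maps, with no common fixed point. So $p$ divides $|G|$, since otherwise the average of an orbit would be fixed. Thus $G$ contains a nontrivial translation, which fixes no root.

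The splitting field of $F$ is generated by two roots. It has degree $O(1)$, and it has genus $O(n)$ by the inequalities of Riemann and Castelnuovo \cite[\S3.11]{St}. We use the effective Chebotarev theorem \cite[Proposition 6.4.8]{FJ} in the following form. For all $k$ in a suitable residue class modulo the degree of the constant field extension, the number of primes of degree $k$ with a given Frobenius class is at least
\[ \frac{q^k}{|G|k}-O(nq^{k/2}). \]
So for some $k$ in our range, $F$ has no root modulo $\gg q^k/k$ primes of degree $k$.

Among these primes choose $\pi\nmid ag$ at which $Y_1$ is not deficient. Then $V\bmod\pi$ contains $\psi(\F_\pi)$, which has index at most $p$ in $\F_\pi$. It also contains $v$, which lies outside $\psi(\F_\pi)$. Hence $V\bmod\pi=\F_\pi$. This contradicts the hypothesis if $C\ge1+3/\eps$.
\end{proof}

\appendix
\section{Basic facts about additive polynomials}

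Adjoints and division of additive polynomials go back to Ore; see \cite[Chapter 1]{Go}. The \emph{adjoint} of $L=\sum_ia_iy^{p^i}$, over a perfect field, is the additive map
\[ L^*(c)=\sum_i(a_ic)^{1/p^i}. \]
We have $(L\circ M)^*=M^*\circ L^*$. Over a finite field the trace is invariant under Frobenius, so
\begin{equation}\label{adjoint}
\Tr(cL(y))=\Tr(yL^*(c)).
\end{equation}

For $L$ over $\overline K$, let $Z(L)$ be the kernel of $L^*$ on $\overline K$. For a family $\Ss$, put $Z(\Ss)=\bigcap_{L\in\Ss}Z(L)$. If $L\ne0$, then $L^*(c)^{\deg L}$ is a nonzero polynomial in $c$ of degree at most $\deg L$, and so $|Z(L)|\le\deg L$. Replacing $L(y)$ by $L(by^{p^i})$, with $b\neq0$, does not change $Z(L)$.

We say that a finite group $Z\subset\overline K$ \emph{explains} $c\in\F_\pi$ if $L^*(c)=0$ in $\F_\pi$ for every additive $L$ over $R$ with $Z\subset Z(L)$. Here the coefficients of $L$ are reduced modulo $\pi$. Taking $L(y)=y$ shows that the trivial group explains only $c=0$.

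\begin{lemma}\label{algebra}
Let $\Ss$ be a nonzero subgroup of $\Oo(s,m)$. Put $Z=Z(\Ss)$ and $d=|Z|$.
\begin{enumerate}
\item[(i)] There is a separable additive polynomial $L$ over $R$, of degree $d$ and with coefficients of degree $O_d(m)$, such that $Z(L)=Z$.
\item[(ii)] We have $\dim\Ss\le s(m/d+1)$.
\item[(iii)] For all but at most $3mp^{2s}$ primes $\pi$, the group $Z$ explains every $c\in\F_\pi$ that satisfies $L^*(c)=0$ for all $L\in\Ss$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K'$ be the perfect closure of $K$. The group $Z$ is Galois stable, so
\[ \prod_{z\in Z}(c-z)=\sum_{p^i\le d}\beta_ic^{d/p^i} \]
with $\beta_i\in K'$ and $\beta_0=1$. The $d$th root of this expression is $B^*(c)$, where $B(y)=\sum_i\beta_i^{p^i/d}y^{p^i}$. Thus $B$ is separable of degree $d$, and $Z(B)=Z$.

Since $K'$ is perfect, any additive $L$ over $K'$ can be written as $B\circ M+E$, with $M$ and $E$ additive and $\deg E<d$. If $Z\subset Z(L)$, then $Z\subset Z(E)$, which forces $E=0$.

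We next descend to $K$. Choose a nonzero element of $\Ss$, and write it as $L_1(y^{p^h})$ with $L_1=ay+\sum_{i\ge1}a_iy^{p^i}$ and $a\ne0$. Put $L_0(y)=B(ay)$. Then $L_1=L_0\circ M_1$, where $M_1$ has coefficients in $K'$ and linear coefficient $1$. The roots of $M_1$ are roots of $L_1$, so they are separable over $K$. The coefficients of $M_1$ are therefore both separable and purely inseparable over $K$, and so they lie in $K$.

Taking compositional inverses in $K[[y]]$, we see that $L_0=L_1\circ M_1^{-1}$ is defined over $K$. In the same way, whenever $L=L_0\circ M$ lies in $\Ss$, the polynomial $M=L_0^{-1}\circ L$ is defined over $K$.

(i) Every $c\in Z$ satisfies $ac=-\sum_{i\ge1}(a_ic)^{1/p^i}$. At a finite place $v$, if $|c|_v>1$ this gives $|a|_v|c|_v\le|c|_v^{1/2}$. Hence $|c|_v\le|a|_v^{-2}$ in all cases. At an infinite place, if $|c|>1$ it gives $|c|\le(q^m|c|)^{1/2}$, and hence $|c|\le q^m$.

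The coefficients of $L_0$ are $\alpha_i=(\beta_ia^d)^{p^i/d}$. The bounds above show that $a^d\alpha_i$ lies in $R$ and has degree at most $3dm$. So $L_0(a^dy)$ has the required properties.

(ii) The leading coefficient of $L_0\circ M$ is that of $L_0$ times a $d$th power in $K$. Its degree therefore lies in one fixed class modulo $d$. A subgroup of $R_m$ whose nonzero elements have degrees in a single class modulo $d$ has dimension at most $m/d+1$. Now filter $\Ss$ by degree, as in \eqref{filter}.

(iii) For $L\in\Ss$ put $F_L(T)=L^*(T)^{p^s}\in R[T]$. This has degree at most $p^s$ in $T$ and at most $mp^s$ in $t$. Factor one nonzero $F_L$ as $g\prod_\nu G_\nu$, where $g\in R$ and the $G_\nu\in R[T]$ are primitive and irreducible, of positive degree in $T$.

For each $G_\nu$ that does not divide every $F_L$, choose an $F_L$ that it does not divide, and form their resultant in $T$. This is a nonzero element of $R$, of degree at most $p^s\deg_tG_\nu+mp^s\deg_TG_\nu$. The product of $g$ and all these resultants has degree at most $3mp^{2s}$. Discard the primes that divide it.

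For any other prime $\pi$, an element $c$ as in the statement is a root modulo $\pi$ of some $G_\nu$ that divides every $F_L$. The roots of this $G_\nu$ in $\overline K$ lie in $Z$. Let $L$ be any nonzero additive polynomial over $R$ with $Z\subset Z(L)$. Then $L^*(T)^{\deg L}\in R[T]$ shares a root with $G_\nu$. By Gauss's lemma it is divisible by $G_\nu$ in $R[T]$, and so $L^*(c)=0$.
\end{proof}

\end{document}
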